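\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\qed{\hfill$\Box$\medskip}
\def\proof{\noindent{\bf Proof. }}
\def\C{\mathbb C}
\def\PP{\mathbb P}
\def\A{\mathcal A}
\def\cc{\bar c_1^{\,2}}
\def\tr{\operatorname{tr}}

\begin{document}

\begin{center}
{\large\bf ON THE LOG CHERN NUMBER OF LINE ARRANGEMENTS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\setcounter{section}{-1}

\section{Introduction}

Let $\A$ be an arrangement of $n\geq 2$ distinct lines in the complex projective plane. Write $t_r$, $r\geq 2$, for the number of points lying on exactly $r$ lines, and $m$ for the largest $r$ with $t_r\neq 0$. Counting pairs of lines gives $\sum r(r-1)t_r=n(n-1)$. Let $X$ be the blow-up of the plane at the points of multiplicity at least $3$, and let $D\subset X$ be the reduced total transform of $\A$. The open surface $X\setminus D$ has logarithmic irregularity $\bar q=n-1$ and log Chern numbers
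\begin{align*}
\cc&=(K_X+D)^2=(n-3)^2-\sum_r (r-2)^2t_r,\\
\bar c_2&=e(X\setminus D)=3-2n+\sum_r (r-1)t_r .
\end{align*}
We call $\A$ a {\it product arrangement} if there are two points on a line of $\A$ such that every line of $\A$ contains one of them. Then $X\setminus D$ is a product of two punctured lines and $\cc=2(m-2)(n-m-1)$.

The basic upper bound for $\cc$ is classical (see \cite{H}, \cite{So}, and \cite{EFU} for the geography of these numbers).

\begin{theorem} {\rm (Hirzebruch, Sommese).}
If $m\leq n-2$, then $\cc\leq \frac83\,\bar c_2$.
\end{theorem}

Our subject is the lower bound. How small can $\cc$ be in terms of $\bar q$ when no single pencil carries most of the logarithmic $1$-forms? This is a problem of Castelnuovo--de Franchis type, and it can be posed for any open surface of log general type; see \cite{PT} for recent work on numerical inequalities in that setting. We find the optimal answer for complements of lines. We do not solve the problem for other open surfaces.

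The main known estimate comes from the orbifold Miyaoka--Yau inequality \cite[Proposition 11.3.1]{L}.

\begin{theorem}\label{langer} {\rm (Langer).}
If $m\leq \frac23 n$, then $\sum r(r-2)t_r\leq \frac23n^2-2n$.
\end{theorem}

It gives $\cc\geq \frac13(n-3)(n-9)$. Combining the bounds of du Plessis and Wall with the classical bound on the invariant lines of a foliation raises the leading coefficient from $\frac13$ to $\frac49$ (Remark \ref{fourninths}). On the other side, product arrangements with two equal factors have $\cc=\frac12(n-3)^2$. We prove that these are the extremal ones.

In \S 1 we collect some facts on systems of vectors and on Hilbert functions. In \S 2 we treat the arrangements in which roughly a quarter or more of the lines are concurrent. In \S 3 we treat all the others. The result is:

\begin{theorem}\label{main}
Let $\A$ be an arrangement of $n\geq 4$ complex lines with $m\leq n-2$.
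\begin{itemize}
\item[(i)] If $m\leq \frac{n+1}{2}$, then
$$\cc\geq \frac{(n-3)^2}{2}=\frac{(\bar q-2)^2}{2},\qquad\mbox{that is,}\qquad \sum_r (r-2)^2t_r\leq \frac{(n-3)^2}{2}.$$
Equality holds if and only if $\A$ is a product arrangement with $m=\frac{n+1}2$.
\item[(ii)] If $m\geq \frac{n+1}{2}$, then $\cc\geq 2(m-2)(n-m-1)$. Equality holds if and only if $\A$ is a product arrangement.
\end{itemize}
\end{theorem}

Part (ii) is elementary, and it shows that the hypothesis of (i) cannot be relaxed. Part (i) requires better control of the points of high multiplicity than Theorem \ref{langer} provides. We obtain it by showing that Langer's inequality is the first of an infinite sequence. Put $N_k=\binom{k+2}{2}$ and
$$E_k=\sum_{r\geq k+2} r(r-k-1)\,t_r .$$

\begin{theorem}\label{higher}
Let $k\geq 1$ be an integer and $\rho\geq 2$ a real number with $n\leq \rho N_k$. Assume that for $1\leq e\leq k$ and for any $e$ points of the plane, at most $\rho(N_k-N_{k-e})$ lines of $\A$ pass through at least one of these points. Then
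$$E_k\leq (k+1)(\rho-1)\,n .$$
In particular, if $n\geq (k+1)(k+2)$ and $m\leq \frac{k+3}{(k+1)(k+2)}\,n$, then
\begin{equation}\label{Ek}
E_k\leq \frac{2n^2}{k+2}-(k+1)n .
\end{equation}
\end{theorem}

For $k=1$, inequality (\ref{Ek}) is that of Theorem \ref{langer}. For $k=2$ it is attained by the Hesse arrangement. For large $k$ it has the order of magnitude of the Szemer\'edi--Trotter theorem, with an explicit small constant (Remark \ref{ST}).

The closest earlier argument is that of de Borbon and Panov \cite{dBP}, who deduce inequalities of the type $k=1$ from a balanced Hermitian metric and the frame potential inequality. Related scaling arguments appear in \cite{DSW}. We apply this method to Veronese images of the dual configuration. These need not be semistable, and we deal with this by splitting off a maximal destabilizing curve.

Theorem \ref{main} uses only $k=2,3,4$. Using every $k$ we get a stronger bound when no pencil contains a positive proportion of the lines.

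\begin{theorem}\label{asym}
Along any sequence of complex line arrangements with $m/n\to 0$,
$$\liminf \frac{\cc}{n^2}\geq \frac{187}{18}-\pi^2=0.519\ldots$$
\end{theorem}

\section{Preliminaries}

The first lemma is a form of the scaling theorems of Barthe \cite{Ba} and Forster \cite{F}. We include a proof of the version we need.

\begin{lemma}\label{scale}
Let $v_1,\dots,v_s$ be nonzero vectors of $\C^N$. Assume that every subspace $W$ contains at most $\rho\dim W$ of them, and let $\sigma>\rho$. Then there is $T\in GL_N(\C)$ such that the unit vectors $u_i=Tv_i/|Tv_i|$ satisfy
$$\sum_{i,j}|\langle u_i,u_j\rangle|^2\leq \sigma s .$$
\end{lemma}

\proof For a positive definite Hermitian matrix $H$ put
$$\Psi(H)=\sum_i\log\langle Hv_i,v_i\rangle-\sigma\log\det H+\tr H .$$
We first show that $\Psi$ attains its infimum. Take a minimizing sequence, and denote the eigenvalues of its terms by $e^{a_1}\leq\dots\leq e^{a_N}$. After passing to a subsequence, corresponding orthonormal eigenbases converge to a basis $w_1,\dots,w_N$. Let $j(i)$ be the largest $j$ with $\langle v_i,w_j\rangle\neq0$. Far enough along the sequence, $\log\langle Hv_i,v_i\rangle-a_{j(i)}$ is bounded below.

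Let $M_j$ be the number of indices $i$ with $j(i)\leq j$. The corresponding vectors lie in the span of $w_1,\dots,w_j$, so $M_j\leq\rho j$. Summation by parts gives, for some constant $C$,
$$\Psi(H)\geq\sum_{j<N}(\sigma j-M_j)(a_{j+1}-a_j)+\bigl(e^{a_N}-(\sigma N-M_N)a_N\bigr)-C .$$
All the numbers $\sigma j-M_j$ are positive. Hence $a_N$ and the differences $a_{j+1}-a_j$ stay bounded, and a subsequence converges to a positive definite minimizer $H$.

The derivative of $\Psi$ vanishes at $H$, that is,
$$\sum_i\frac{v_iv_i^*}{\langle Hv_i,v_i\rangle}=\sigma H^{-1}-I .$$
Take $T=H^{1/2}$. Then $B=\sum u_iu_i^*$ equals $\sigma I-H$, so $0\leq B\leq\sigma I$. Therefore $\sum|\langle u_i,u_j\rangle|^2=\tr B^2\leq\sigma\tr B=\sigma s$. \qed

The opposite estimate is Welch's bound \cite{W}. We write $x_+=\max(x,0)$.

\begin{lemma}\label{welch}
If unit vectors $u_1,\dots,u_r$ span a space of dimension at most $k+1$, then
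$$\sum_{i\neq j}|\langle u_i,u_j\rangle|^2\geq\frac{r(r-k-1)_+}{k+1}.$$
\end{lemma}

\proof The Gram matrix has trace $r$ and rank at most $k+1$. By the Cauchy--Schwarz inequality, the trace of its square is at least $r^2/(k+1)$. The diagonal terms contribute $r$. \qed

Let $S_d$ be the space of forms of degree $d$ on $\PP^2$, so that $\dim S_d=N_d$. For a finite set $Z\subset\PP^2$ let $I(Z)$ be its homogeneous ideal and $h_Z(d)=N_d-\dim I(Z)_d$. Thus $h_Z(d)$ is the rank of the evaluation functionals of the points of $Z$ on $S_d$. The next lemma rests on the standard growth properties of this function (cf. \cite{Da}).

\begin{lemma}\label{finite}
If $I(Z)_d$ is nonzero and has no common factor, then $|Z|\leq 2h_Z(d)$.
\end{lemma}

\proof We may assume $Z\neq\emptyset$, so $d\geq1$. The base locus of $I(Z)_d$ is finite and contains $Z$. Choose coordinates such that the line $z=0$ misses it. Let $J$ be the image of $I(Z)$ in $R=\C[x,y]$ and put
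$$a_t=\dim R_t/J_t=h_Z(t)-h_Z(t-1).$$
If $J_t=0$ then $a_t=t+1$. If $J_t\neq0$ then $\dim R_1J_t\geq\dim J_t+1$, so $a_{t+1}\leq a_t$. Put $a=a_d\leq d$. We get $a_t\geq\min(t+1,a)$ for $t\leq d$, and hence $h_Z(d)\geq a(a+1)/2$.

Now let $t\geq d$ and $a_t>0$. The system $J_t$ has no base point on $\PP^1$. The kernel of $J_t\otimes\mathcal O\to\mathcal O(t)$ is a sum of $\dim J_t-1$ line bundles $\mathcal O(-b_i)$, with $b_i\geq1$ and $\sum b_i=t$. Since $\dim J_t\leq t$, some $b_i$ exceeds $1$. Hence
$$\dim R_1J_t=2\dim J_t-\#\{i: b_i=1\}\geq\dim J_t+2,$$
and so $a_{t+1}\leq a_t-1$. It follows that $|Z|-h_Z(d)=\sum_{t>d}a_t\leq a(a-1)/2\leq h_Z(d)$. \qed

\begin{corollary}\label{fixed}
Let $\rho\geq2$. Assume $I(Z)_d\neq0$, and let $F$ be its greatest common divisor, of degree $j\geq0$. If $|Z\cap V(F)|\leq\rho(N_d-N_{d-j})$, then $|Z|\leq\rho\, h_Z(d)$.
\end{corollary}

\proof Put $Z'=Z\setminus V(F)$. Then $I(Z)_d=F\cdot I(Z')_{d-j}$, so
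$$h_Z(d)=N_d-N_{d-j}+h_{Z'}(d-j).$$
Lemma \ref{finite} gives $|Z'|\leq2h_{Z'}(d-j)$. \qed

\section{Arrangements with a large pencil}

The second Betti number of the complement of $\A$ is
$$\beta(\A)=\sum_r(r-1)t_r-n+1 .$$
From $\sum r(r-1)t_r=n(n-1)$ we obtain
\begin{equation}\label{ident}
\sum_r(r-1)^2t_r=(n-1)^2-\beta(\A),\qquad
\sum_r\binom{r-1}{2}t_r=\binom{n-1}{2}-\beta(\A).
\end{equation}

We shall use the following theorem of du Plessis and Wall \cite{dPW}. Let $f=0$ be a reduced plane curve of degree $n$ with total Tjurina number $\tau$. Let $d$ be the least degree of a nonzero triple of forms $(a,b,c)$ with $af_x+bf_y+cf_z=0$. Then
\begin{equation}\label{dpw}
(n-1)^2-\tau\geq
\begin{cases}
d(n-1-d)&\mbox{if } 2d\leq n-1,\\
d(n-1-d)+\binom{2d-n+2}{2}&\mbox{if } 2d\geq n.
\end{cases}
\end{equation}
For a line arrangement $\tau=\sum(r-1)^2t_r$, so the left-hand side is $\beta(\A)$.

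Part (ii) of the next proposition combines (\ref{dpw}) with the known fact that a foliation of degree $d$ which is not a pencil of lines has at most $3d$ invariant lines (\cite{AGL}, \cite{P}). We recall the argument.

\begin{proposition}\label{beta}
Let $\A$ be an arrangement of $n\geq 2$ lines.
\begin{itemize}
\item[(i)] $\beta(\A)\geq(m-1)(n-m)$.
\item[(ii)] If $m\leq\frac23n$, then $\beta(\A)\geq\frac19\,n(2n-3)$.
\end{itemize}
\end{proposition}

\proof (i) A point $p$ of multiplicity $m$ contributes $m-1$ to $\sum(r-1)t_r$. On each of the $m$ lines through $p$, the other singular points contribute $n-m$.

(ii) Let $f$ be the equation of $\A$, and let $\theta=a\partial_x+b\partial_y+c\partial_z$ be a nonzero derivation of least degree $d$ with $\theta f=0$. Every linear factor $\lambda$ of $f$ divides $\theta\lambda$, and hence also $\theta^2\lambda$. Since the lines are not all concurrent, $d\geq1$.

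We claim that $3d\geq n$. Suppose not, and write $\mathbf x=(x,y,z)$. The form $\det(\mathbf x,\theta\mathbf x,\theta^2\mathbf x)$ has degree $3d$. It is divisible by each $\lambda$, as one sees by taking $\lambda$ as a coordinate. So it vanishes identically. The derivation $\theta$ is not proportional to the Euler field $\theta_E$, because $\theta_Ef=nf$. It therefore defines a foliation of $\PP^2$, and the vanishing of this Wronskian says that all leaves lie in lines. Two invariant lines meet in the finite singular set of the saturated foliation, so infinitely many of them pass through one point, say $p=(0:0:1)$.

The form $xb-ya$ vanishes on all these lines and so is zero. Thus $\theta=g\theta_E+h\partial_z$, where $h\neq0$ has degree $d$. Each line of $\A$ not through $p$ divides $h$. Hence $m\geq n-d>\frac23n$, a contradiction.

If $2d\leq n-1$, the claim and (\ref{dpw}) give $\beta(\A)\geq\frac n3\left(\frac{2n}3-1\right)$. If $s=2d-n+1\geq1$, then (\ref{dpw}) gives
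$$\beta(\A)\geq\frac{(n-1)^2-s^2}{4}+\frac{s(s+1)}2\geq\frac{(n-1)^2}{4}\geq\frac{n(2n-3)}9 .$$
\qed

\begin{remark}\label{fourninths}{\rm
By (\ref{ident}), part (ii) can be written
\begin{equation}\label{first}
\sum_r\binom{r-1}2t_r\leq\frac{(n-3)(5n-6)}{18}.
\end{equation}
Since $(r-2)^2\leq2\binom{r-1}2$, this alone gives $\cc\geq\frac19(n-3)(4n-21)$ when $m\leq \frac23n$.}
\end{remark}

\begin{theorem}\label{large}
Assume $m\leq n-2$.
\begin{itemize}
\item[(i)] $\cc\geq2(m-2)(n-m-1)$, with equality if and only if $\A$ is a product arrangement.
\item[(ii)] If $2m\leq n\leq4m-5$, then $\cc>\frac12(n-3)^2$.
\end{itemize}
\end{theorem}

\proof Fix a point $p$ of multiplicity $m$. Let $\A'$ consist of the $u=n-m\geq2$ lines not through $p$, and let $m'\leq m$ be its largest multiplicity. For a singular point $x\neq p$ of $\A$, let $r_x$ and $s_x$ be the numbers of lines of $\A$ and of $\A'$ through $x$. Then $r_x$ equals $s_x+1$ or $s_x$. Put
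$$\eta=\sum_{x:\ r_x=s_x}(2s_x-3).$$
Each term of this sum is at least $1$. Applying (\ref{ident}) to $\A'$ we find
$$\sum_r(r-2)^2t_r=(m-2)^2+(u-1)^2-\beta(\A')-\eta .$$
Since $n-3=(m-2)+(u-1)$, this means
\begin{equation}\label{split}
\cc=2(m-2)(u-1)+\beta(\A')+\eta .
\end{equation}

(i) By Proposition \ref{beta} (i), $\beta(\A')\geq0$, and equality holds exactly when all lines of $\A'$ pass through one point. In that case $\eta=0$ exactly when this point lies on a line of $\A$ through $p$. So equality forces $\A$ to be a product arrangement. The converse was noted in the Introduction.

(ii) Put $\delta=u-m+1\geq1$. Then $2(m-2)(u-1)=\frac12(n-3)^2-\frac12\delta^2$, so by (\ref{split}) we must prove that $\beta(\A')+\eta>\frac12\delta^2$.

\medskip
\noindent{\bf First case:} $m'>\frac23u$. Put $v=u-m'$. Then $m'-1\geq2v$, and Proposition \ref{beta} (i) gives $\beta(\A')\geq2v^2$. If $m'<m$, then $v\geq\delta$ and we are done. If $m'=m$, then $v=\delta-1$. Moreover a point with $s_x=m$ has $r_x=s_x$, by the maximality of $m$, so $\eta\geq1$. We conclude because $2(\delta-1)^2+1>\frac12\delta^2$ for all $\delta$.

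\medskip
\noindent{\bf Second case:} $m'\leq\frac23u$. Then $u\geq3$. The hypothesis $n\leq4m-5$ is equivalent to $3\delta\leq2(u-1)$. By Proposition \ref{beta} (ii),
$$\beta(\A')\geq\frac{u(2u-3)}9>\frac{2(u-1)^2}9\geq\frac{\delta^2}2 .$$
\qed

\section{Arrangements without large pencils}

We pass to the dual plane. The arrangement becomes a set $P$ of $n$ points, and $t_r$ is the number of lines containing exactly $r$ of them. The hypothesis of Theorem \ref{higher} says that $\rho\geq 2$, that $n\leq\rho N_k$, and that
\begin{equation}\label{hyp}
\mbox{any $e\leq k$ lines contain in all at most $\rho(N_k-N_{k-e})$ points of $P$.}
\end{equation}

\begin{proposition}\label{vectors}
Under this hypothesis, for every $\sigma>\rho$ there are unit vectors $u_p$, $p\in P$, in a Hermitian space such that:
\begin{itemize}
\item[(i)] $\sum_{p,p'\in P}|\langle u_p,u_{p'}\rangle|^2\leq\sigma n$;
\item[(ii)] for every line $\ell$, the vectors $u_p$ with $p\in P\cap\ell$ span a space of dimension at most $k+1$.
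\end{itemize}
\end{proposition}

\proof For a nonzero form $G$ of degree $e$, $0\leq e\leq k$, define
$$\varepsilon(G)=|P\cap V(G)|-\rho(N_k-N_{k-e}).$$
This function takes finitely many values. Fix a form $G$, of degree $e$, at which it is largest. Then $\varepsilon(G)\geq\varepsilon(1)=0$. Put $d=k-e$. Write $G=G_1G_2$, where $G_1$ is a product of linear forms and $G_2$ has no linear factor; either may be constant. Divide $P$ into
$$P_1=P\cap V(G_1),\qquad P_2=(P\cap V(G_2))\setminus P_1,\qquad P_3=P\setminus V(G).$$

\noindent{\bf Claim 1.} $|Z|\leq\rho\,h_Z(k)$ for all $Z\subset P_1$.

\smallskip
The space $I(Z)_k$ contains all multiples of $G_1$ of degree $k$. So it is nonzero, and its greatest common divisor divides $G_1$. That divisor is therefore a product of at most $k$ linear forms. The claim follows from (\ref{hyp}) and Corollary \ref{fixed}.

\medskip
\noindent{\bf Claim 2.} $|Z|\leq\rho\,h_Z(d)$ for all $Z\subset P_3$.

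\smallskip
If $I(Z)_d=0$, then $\varepsilon(G)\geq0$ gives
$$|Z|\leq|P_3|\leq n-\rho(N_k-N_d)\leq\rho N_d=\rho\,h_Z(d).$$
Otherwise let $F$ be the greatest common divisor of $I(Z)_d$, of degree $j\leq d$. The inequality $\varepsilon(GF)\leq\varepsilon(G)$ reads $|P_3\cap V(F)|\leq\rho(N_d-N_{d-j})$, and Corollary \ref{fixed} applies again.

\medskip
Choose homogeneous coordinates for each point. To a point of $P_1$ attach its evaluation functional in $S_k^*$, and to a point of $P_3$ attach its evaluation functional in $S_d^*$. By the two claims, both systems satisfy the hypothesis of Lemma \ref{scale}. Replace them by the unit vectors given by that lemma; this does not change the rank of any subset. To the points of $P_2$ attach an orthonormal basis of $\C^{P_2}$. We regard all these vectors in the orthogonal sum $S_k^*\oplus\C^{P_2}\oplus S_d^*$. Then
$$\sum_{p,p'}|\langle u_p,u_{p'}\rangle|^2\leq\sigma|P_1|+|P_2|+\sigma|P_3|\leq\sigma n,$$
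which is (i).

For (ii), suppose first that $\ell\subset V(G)$. Then $P\cap\ell\subset P_1$, and collinear points impose at most $k+1$ conditions on $S_k$. If $\ell\not\subset V(G)$, then $\ell$ contains at most $e$ points of $P_1\cup P_2$ by B\'ezout's theorem, and the points of $P_3\cap\ell$ impose at most $d+1$ conditions on $S_d$. The span has dimension at most $e+d+1=k+1$. \qed

\noindent{\bf Proof of Theorem \ref{higher}.} Take vectors as in Proposition \ref{vectors}. Two distinct points lie on exactly one line, so Lemma \ref{welch} gives
$$\frac{E_k}{k+1}\leq\sum_\ell\ \sum_{\substack{p,p'\in P\cap\ell\\ p\neq p'}}|\langle u_p,u_{p'}\rangle|^2
=\sum_{p\neq p'}|\langle u_p,u_{p'}\rangle|^2\leq(\sigma-1)n .$$
Now let $\sigma$ tend to $\rho$.

For (\ref{Ek}) take $\rho=n/N_k\geq2$. Condition (\ref{hyp}) holds because, for $e\leq k$,
$$\rho(N_k-N_{k-e})=\rho\,\frac{e(2k+3-e)}2\geq\frac{e(k+3)\,n}{(k+1)(k+2)}\geq em .$$
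\qed

\noindent{\bf Proof of Theorem \ref{main}.} Part (ii), and part (i) for $n=2m-1$, follow from Theorem \ref{large} (i). It remains to prove that $\cc>\frac12(n-3)^2$ when $n\geq2m$. This is clear for $m=2$, where $\cc=(n-3)^2$. By Theorem \ref{large} (ii) we may therefore assume $m\geq3$ and $n\geq4m-4$.

We have $(r-2)^2=\binom{r-1}2+\binom{r-2}2$. In view of (\ref{first}) it suffices to show that
\begin{equation}\label{goal}
\Sigma:=\sum_r\binom{r-2}2t_r<\frac{(n-3)(4n-21)}{18}=\frac29n^2-\frac{11}6n+\frac72 .
\end{equation}

\noindent{\bf Case 1:} $m=3$. Here $\Sigma=0$ and $n\geq8$, so (\ref{goal}) holds.

\medskip
\noindent{\bf Case 2:} $4\leq m\leq7$. Then $n\geq12$ and $m\leq\frac n4+1\leq\frac n3$, so (\ref{Ek}) holds for $k=2$. For $2\leq r\leq7$ we have $\binom{r-2}2\leq\frac5{14}\,r(r-3)_+$. Hence $\Sigma\leq\frac5{28}\,n(n-6)$. Finally,
$$\frac{(n-3)(4n-21)}{18}-\frac{5n(n-6)}{28}=\frac{11n^2-192n+882}{252},$$
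which is positive because the discriminant of the numerator is negative.

\medskip
\noindent{\bf Case 3:} $m\geq8$. Then $n\geq28$ and $m\leq\frac n4+1\leq\frac27n$. Since $\frac27<\frac3{10}<\frac5{12}$, inequality (\ref{Ek}) holds for $k=2$ and $k=3$.

For $k=4$ take $\rho=\frac n{14}\geq2$, so that $n\leq\rho N_4=15\rho$. For $e=1,2,3,4$ the numbers $\rho(N_4-N_{4-e})$ are $5\rho$, $9\rho$, $12\rho$ and $14\rho$. As $m\leq4\rho$ and $n=14\rho$, condition (\ref{hyp}) is satisfied. We obtain
$$E_2\leq\frac12n^2-3n,\qquad E_3\leq\frac25n^2-4n,\qquad E_4\leq\frac5{14}n^2-5n .$$
For every $r\geq2$,
$$\binom{r-2}2\leq\frac14\,r(r-3)_++\frac1{10}\,r(r-4)_++\frac3{20}\,r(r-5)_+ .$$
Indeed, the two sides agree for $r\leq5$, and for $r\geq5$ the right side exceeds the left by $\frac35(r-5)$. Therefore
$$\Sigma\leq\frac14E_2+\frac1{10}E_3+\frac3{20}E_4\leq\frac{153}{700}n^2-\frac{19}{10}n .$$
Since $\frac{153}{700}<\frac29$ and $\frac{19}{10}>\frac{11}6$, this proves (\ref{goal}). \qed

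\noindent{\bf Proof of Theorem \ref{asym}.} The function $\frac1r\binom{r-2}2=\frac r2-\frac52+\frac3r$ vanishes at $r=2,3$, and its second difference centred at $r=k+1$ is $\frac6{k(k+1)(k+2)}$. Hence
$$\Sigma=\sum_{k\geq2}\frac{6E_k}{k(k+1)(k+2)} .$$
We always have $0\leq E_k\leq n^2$, and for fixed $k$ inequality (\ref{Ek}) holds from some term of the sequence on. Thus
$$\limsup\frac\Sigma{n^2}\leq\sum_{k\geq2}\frac{12}{k(k+1)(k+2)^2}=\pi^2-\frac{29}3,$$
where we used that the general term is $\frac3k-\frac{12}{k+1}+\frac9{k+2}+\frac6{(k+2)^2}$. Together with (\ref{first}) this gives
$$\liminf\frac{\cc}{n^2}\geq1-\frac5{18}+\frac{29}3-\pi^2=\frac{187}{18}-\pi^2 .$$
\qed

\begin{example}{\rm
The Hesse arrangement has $n=12$, $t_2=12$ and $t_4=9$. It satisfies the hypotheses of (\ref{Ek}) for $k=2$, and $E_2=36=\frac12n^2-3n$. So the inequality for $k=2$ is attained.}
\end{example}

\begin{example}{\rm
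Theorem \ref{main} (i) fails in positive characteristic, and it is not a formal consequence of the earlier inequalities. Take the $N=q^2+q+1$ lines of $\PP^2(\mathbb F_q)$ and add $\lfloor2N/5\rfloor$ general lines over $\overline{\mathbb F}_q$. As $q\to\infty$ we have $m/n\to0$ and
$$\sum r(r-2)t_r\sim\frac{25}{49}n^2,\qquad \bar c_2\sim\beta(\A)\sim\frac{12}{49}n^2,\qquad \cc\sim\frac{24}{49}n^2 .$$
For large $q$ these numbers satisfy the inequalities of Theorems 0.1 and \ref{langer} and of Proposition \ref{beta}, but $\cc<\frac12(n-3)^2$.}
\end{example}

\begin{remark}\label{ST}{\rm
Under its hypotheses, (\ref{Ek}) shows that at most $8n^2/R^3$ points have multiplicity at least $R=2k+2$. The order $n^2/R^3$ is that of the Szemer\'edi--Trotter theorem \cite{ST}, which was extended to $\C$ by T\'oth \cite{T} and Zahl \cite{Z}. The constants in those extensions are very large or unspecified, and they do not suffice for Theorem \ref{main}. For real lines, Ackerman's incidence bound \cite{A} gives a leading constant of about $14.5$ in place of $8$.}
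\end{remark}

\end{document}
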